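\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\fg{\mathfrak{g}}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\sfE{\mathsf{E}}
\newcommand\sfN{\mathsf{N}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
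\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Optimal estimate for the distance to flat connections]{The optimal exponent in the estimate for the distance to flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a principal bundle with compact structure group $G$ over a closed Riemannian manifold $X$ of dimension $d\geq2$. Feehan showed that a connection $A$ whose curvature is small in $L^p$, where $p>d/2$, lies within $W^{1,p}$ distance $C\|F_A\|_{L^p}^\lambda$ of a flat connection, for some $\lambda>0$. We determine the best exponent. It is a rational number, independent of $p$ and of the metric, and is computed from any finite presentation of $\pi_1(X)$. We prove the estimate with this exponent, in Coulomb gauge and in a pointwise form, assuming only that $F_A$ is small in the scale-invariant Morrey norm modeled on $L^1$. The best exponent is $1$ when the Yang--Mills energy is Morse--Bott along the flat connections and is at most $1/2$ otherwise. Over surfaces, K\"ahler manifolds, and flat manifolds, it is always $1$ or $1/2$. In each dimension $d\geq3$, every rational number in $(0,1/2]$ occurs for a product $\SU(2)$-bundle.
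\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $(X,g)$ is a closed, connected, smooth Riemannian manifold of dimension $d\geq2$, not necessarily orientable, $G$ is a compact Lie group, and $P\to X$ is a smooth principal $G$-bundle. Over a ball, a connection with $L^{d/2}$-small curvature has a Coulomb gauge in which its $W^{1,p}$ norm is controlled linearly by the $L^p$ norm of its curvature (Uhlenbeck \cite{UhlLp}). This article concerns the global counterpart of that theorem, in which one looks for a flat connection $\Gamma$ on $P$ with
\begin{equation}
\label{eq:problem}
d_\Gamma^*(A-\Gamma)=0\quad\text{and}\quad\|A-\Gamma\|_{W_\Gamma^{1,p}(X)}\leq C\|F_A\|_{L^p(X)}^\lambda.
\end{equation}
Here the gauge transformation has been absorbed into the choice of $\Gamma$.

The estimate appears with $\lambda=1$ in \cite[Corollary 4.3]{UhlChern}, but an example of Mrowka \cite[Appendix A]{Feehan} forces $\lambda\leq1/2$ for $\SU(2)$ connections over the two-torus. Nishinou \cite{Nishinou} obtained a version with $\lambda=1/2$ in that case. Fukaya \cite[Proposition 3.1]{Fukaya} obtained a version for anti-self-dual connections in dimension four, with an exponent that comes from the representations of the fundamental group. The general result is due to Feehan \cite[Theorem 10]{Feehan}: the estimate holds for some $\lambda\in(0,1]$ when $p>d/2$ and $\|F_A\|_{L^p}$ is small. His exponent is derived, by way of gradient flow, from a {\L}ojasiewicz--Simon gradient inequality for the Yang--Mills energy $\frac12\int_X|F_A|^2$, and its value is identified only in the Morse--Bott case.

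Later work has gone in two directions. First, the existence of a flat connection on $P$ is known under scale-invariant hypotheses. Feehan \cite[Theorem 1]{FeehanOpt} assumes that $\|F_A\|_{L^{d/2}}$ is small and $d\geq3$. Dayaprema and Waldron \cite[Theorem 1.4]{DW} assume that $d\geq4$ and that
\begin{equation}
\label{eq:Morrey_m}
\sup_{x\in X,\ 0<\rho\leq1}\ \rho^{2m-d}\int_{B_\rho(x)}|F_A|^m
\end{equation}
is small for $m=2$. Local Coulomb gauges under smallness of \eqref{eq:Morrey_m} are due to Meyer and Rivi\`ere \cite{MR} and Tao and Tian \cite{TT} for $m=2$, and to Sil \cite{Sil} for $1<m\leq d/2$; Sil also proves a flatness theorem when $m>\sqrt d/2$. Second, Amdeberhan and H\`a \cite{AH} have studied the best exponent in the gradient inequality. They prove that it is rational and has a gap above its Morse--Bott value. They also compute it at the product connection over the flat two-torus and, when $G=\SU(2)$, over standard flat tori of every dimension.

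We find the best exponent in \eqref{eq:problem} for every $X$, $G$, and $P$, prove the estimate at the endpoint $m=1$ of \eqref{eq:Morrey_m}, and determine which exponents occur in each dimension.

\subsection{Main results}
Choose a presentation $\pi_1(X)=\langle x_1,\dots,x_k\mid w_1,\dots,w_l\rangle$ and an embedding $G\subset\mathrm{U}(n)$. The \emph{relator map}
\[
\Phi(z):=(w_1(z)-1,\dots,w_l(z)-1),\qquad z\in G^k,
\]
has zero set $R=\Hom(\pi_1(X),G)$. Let $R(P)\subset R$ be the set of representations whose flat bundle is isomorphic to $P$. It is a union of connected components of the compact real algebraic set $R$.

\begin{defn}[Exponent of a bundle]
\label{defn:lambda}
If $R(P)\neq\emptyset$, then $\lambda(P)$ is the largest $\lambda\in(0,1]$ for which an inequality $\dist(z,R)\leq C|\Phi(z)|^\lambda$ holds on a neighborhood of $R(P)$ in $G^k$.
\end{defn}

We check in Section \ref{sec:exponent} that $\lambda(P)$ exists, is rational, and does not depend on the presentation.

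\subsubsection{Optimal estimate for the distance to the flat connections}
For a bundle-valued form $\omega$ and a function $f\geq0$, define the Morrey norms and the Riesz potential
\[
\|\omega\|_{\cM_k}:=\sup_{x\in X,\ \rho>0}\rho^{k-d}\int_{B_\rho(x)}|\omega|\quad(k=1,2),
\qquad
\cI f(x):=\int_X\frac{f(y)\,dy}{\dist(x,y)^{d-1}}.
\]
By H\"older's inequality, $\|F_A\|_{\cM_2}$ is small whenever $\|F_A\|_{L^{d/2}}$ is small, or \eqref{eq:Morrey_m} is small for some $m\geq1$. When $d=2$, it is just $\|F_A\|_{L^1}$.

\begin{mainthm}[Distance to the flat connections under an endpoint Morrey hypothesis]
\label{thm:main}
There are constants $\eps>0$ and $C$, and constants $C_r$ for $r\in(1,\infty)$, depending only on $(X,g,G)$, for which the following holds. Let $p\in(d/2,\infty)$ and let $A$ be a $W^{1,p}$ connection on $P$ with
\begin{equation}
\label{eq:small}
\|F_A\|_{\cM_2}\leq\eps.
\end{equation}
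Then $R(P)\neq\emptyset$, and there is a flat $W^{1,p}$ connection $\Gamma$ on $P$, smooth if $A$ is smooth, such that
\begin{gather}
\label{eq:Coulomb}
d_\Gamma^*(A-\Gamma)=0,\\
\label{eq:pointwise}
|A-\Gamma|\leq C\left(\cI|F_A|+\|F_A\|_{L^1(X)}^{\lambda(P)}\right)\quad\text{almost everywhere},\\
\label{eq:Sobolev}
\|A-\Gamma\|_{W_\Gamma^{1,r}(X)}\leq C_r\left(\|F_A\|_{L^r(X)}+\|F_A\|_{L^1(X)}^{\lambda(P)}\right)\quad\text{for all }r\in(1,p].
\end{gather}
\end{mainthm}

In particular, \eqref{eq:problem} holds with $\lambda=\lambda(P)$ when $\|F_A\|_{L^p}$ is small. No larger exponent is possible, even if the distance is measured in $L^1$ and the curvature in $L^\infty$.

\begin{mainthm}[Optimality of the exponent]
\label{thm:sharp}
Suppose that $\dim G>0$ and $R(P)\neq\emptyset$. Then there are a constant $C$ and smooth connections $A_\nu$ on $P$ with $0<\|F_{A_\nu}\|_{L^\infty}\to0$ such that
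\[
\|A_\nu-\Gamma\|_{L^1(X)}\geq C^{-1}\|F_{A_\nu}\|_{L^\infty(X)}^{\lambda(P)}
\]
for every $\nu$ and every flat $W^{1,p}$ connection $\Gamma$ on $P$, where $p>d/2$.
\end{mainthm}

\begin{rmk}[Reference connections]
The norms in \cite{Feehan} are defined by a fixed smooth connection $A_1$. By regularity and compactness for flat connections \cite{UhlLp, Wehrheim}, there is a $W^{2,p}$ gauge transformation $v$ such that $v(\Gamma)$ is smooth and $\|v(\Gamma)-A_1\|_{L^\infty}\leq C(A_1)$. So \eqref{eq:Sobolev} also bounds $\|v(A)-v(\Gamma)\|_{W^{1,r}_{A_1}}$, with a constant depending on $A_1$.
\end{rmk}

\begin{rmk}[Necessity of a scale-invariant hypothesis]
A nontrivial bundle over $S^d$ has no flat connection. For each small $t$, it has a connection that is flat outside a ball of radius $t$ and obeys $|F_A|\leq Ct^{-2}$. Hence \eqref{eq:small} cannot be replaced by smallness in $L^r$ for $r<d/2$, and the weight $\rho^{2-d}$ cannot be replaced by a higher power of $\rho$.
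\end{rmk}

\subsubsection{Values of the optimal exponent}
The Yang--Mills energy is \emph{Morse--Bott} at a flat connection $\Gamma$ if its critical points in the Coulomb slice through $\Gamma$ form a submanifold near $\Gamma$ whose tangent space is the kernel of the Hessian on that slice \cite[Section 7.1]{Feehan}.

\begin{mainthm}[Gap below the linear estimate]
\label{thm:gap}
Suppose that $R(P)\neq\emptyset$. If the Yang--Mills energy is Morse--Bott at every flat connection on $P$, then $\lambda(P)=1$. Otherwise, $\lambda(P)$ is a rational number in $(0,1/2]$.
\end{mainthm}

The linear estimate in the Morse--Bott case is in \cite[Theorem 10]{Feehan}. A converse for $d\leq4$ is given in \cite[Theorem 12]{Feehan}, where an extension to higher dimensions is anticipated.

\begin{mainthm}[Square-root estimate]
\label{thm:half}
Suppose that $\pi_1(X)$ is isomorphic to the fundamental group of a closed K\"ahler manifold, a closed surface, or a closed flat manifold. Then $\lambda(P)\in\{1/2,1\}$ for every $G$ and every $P$ with $R(P)\neq\emptyset$.
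\end{mainthm}

\begin{mainthm}[Realization of all rational exponents]
\label{thm:all}
For each $d\geq3$ and each rational $\lambda\in(0,1/2]$, there is a closed, connected $d$-manifold $X$ with $\lambda(X\times\SU(2))=\lambda$. When $d\geq4$, it may be chosen orientable.
\end{mainthm}

Spheres have exponent $1$. In view of Mrowka's example, the set of optimal exponents is therefore exactly $\{1/2,1\}$ in dimension two and exactly $(\mathbb{Q}\cap(0,1/2])\cup\{1\}$ in every higher dimension. We do not determine which values occur for \emph{orientable} three-manifolds.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation and collects linear estimates. Section \ref{sec:exponent} expresses $\lambda(P)$ in terms of \v Cech cochains. In Section \ref{sec:flat}, we approximate $A$ at every dyadic scale by a connection built from an approximate cocycle. Comparing consecutive scales gives a flat connection obeying \eqref{eq:pointwise}. The {\L}ojasiewicz inequality is used only at the coarsest scale, in the spirit of Fukaya's result, and no gradient flow is needed.

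In Section \ref{sec:Coulomb}, we pass to Coulomb gauge and prove Theorem \ref{thm:main}. There are two obstacles. At the endpoint \eqref{eq:small}, we have no scale-invariant $L^1$ bound for the quadratic term in the curvature. Also, the Laplacian of $\Gamma$ may have arbitrarily small positive eigenvalues. We deal with the first by comparing flat connections with exact forms on each ball, and with the second by a finite-dimensional minimization. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Theorems \ref{thm:gap}, \ref{thm:half}, and \ref{thm:all} in Section \ref{sec:values}.

\section{Preliminaries}
\label{sec:prelim}
Unless we indicate otherwise, constants depend only on $(X,g,G)$, and $a\asymp b$ means $C^{-1}b\leq a\leq Cb$. We write $\|\cdot\|_r$ for the norm of $L^r(X)$, $(\cdot,\cdot)$ for the real $L^2$ inner product, and $\fint$ for an average.

Matrices carry the Hilbert--Schmidt norm. Put $E=P\times_G\mathbb{C}^n$. We regard $\ad P$ as a subbundle of $\End E$ and gauge transformations as sections of $\End E$, so that
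\[
u(\Gamma+b)=\Gamma+u^{-1}d_\Gamma u+u^{-1}bu.
\]
Let $\varpi$ be the real orthogonal projection of the $n\times n$ matrices onto the Lie algebra $\fg$. It commutes with conjugation by $G$, and so defines a parallel map $\End E\to\ad P$. We have $\varpi(k^{-1})=-\varpi(k)$ for $k\in G$, and there is $\gamma>0$ such that
\begin{equation}
\label{eq:gamma}
|k-1|\leq2|\varpi(k)|\quad\text{if }k\in G\text{ and }|k-1|\leq2\gamma.
\end{equation}

Fix $\rho_0>0$ so small that balls of radius at most $10\rho_0$ are strongly convex and have $2$-bi-Lipschitz normal coordinates. Put $\rho_j=2^{-j}\rho_0$. If $B$ is a ball of radius $\rho\leq10\rho_0$, the Poincar\'e inequality bounds $\fint_B\fint_B|k(x)-k(y)|$ for a map $k:B\to G$. Hence $k$ has a value $k_0$ with
\begin{equation}
\label{eq:Poincare}
\fint_B|k-k_0|\leq C\rho\fint_B|dk|.
\end{equation}

\subsection{Radial gauges}
The device of averaging over the center of a radial gauge appears in Tao and Tian \cite{TT}.

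\begin{lem}[$L^1$ estimate in a radial gauge]
\label{lem:radial}
If $A$ is a smooth connection and $B$ is a ball of radius $\rho\leq10\rho_0$, then $P|_B$ has a smooth section $\sigma$ with
\[
\int_B|\sigma^*A|\leq C\rho\int_B|F_A|\quad\text{and}\quad\sup_B|\sigma^*A|\leq C\rho\sup_B|F_A|.
\]
\end{lem}

\begin{proof}
Identify $B$ with a Euclidean ball. For $y\in B$, let $\sigma_y$ be a section that is parallel along the segments issuing from $y$. Then
\[
|\sigma_y^*A|(x)\leq C\rho\int_0^1|F_A|(tx+(1-t)y)\,dt,
\]
which gives the second bound for every $y$. Integrate over $(x,y)\in B\times B$, first in $x$ when $t\geq1/2$ and first in $y$ when $t<1/2$. This gives $\fint_B\int_B|\sigma_y^*A|\,dx\,dy\leq C\rho\int_B|F_A|$, so the first bound holds for some $y$.
\end{proof}

\subsection{Uniform linear estimates}
Let $\Gamma$ be a smooth flat connection. Put $D=d_\Gamma+d_\Gamma^*$, acting on $\ad P$-valued forms of all degrees. Let $\Pi$ be the spectral projection of $\Delta_\Gamma=D^2$ for the interval $[0,1]$. It preserves degrees and commutes with $d_\Gamma$ and $d_\Gamma^*$. Put $\Pi^\perp=1-\Pi$ and $Q=D^{-1}\Pi^\perp=D\Delta_\Gamma^{-1}\Pi^\perp$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$, and put $\chi_{x,j}(y)=\chi(\dist(x,y)/\rho_j)$.

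\begin{lem}[Elliptic estimates independent of the flat connection]
\label{lem:elliptic}
For $1<r<\infty$ and $k\geq0$, with constants independent of $\Gamma$,
\begin{gather}
\label{eq:elliptic}
\|\omega\|_{W^{1,r}_\Gamma}\leq C_r(\|D\omega\|_r+\|\omega\|_1),\\
\label{eq:PiQ}
\|\Pi\omega\|_{C^k_\Gamma}\leq C_k\|\omega\|_1,\qquad\|Q\omega\|_1\leq C\|\omega\|_1,\qquad\|Q\omega\|_{W^{1,r}_\Gamma}\leq C_r\|\omega\|_r.
\end{gather}
In a $\Gamma$-parallel frame over $B_{\rho_0}(x_0)$, we have for $x\in B_{\rho_0/4}(x_0)$
\begin{equation}
\label{eq:representation}
\left|\omega(x)-\int\mathsf{k}(x,y)\chi_{x_0,0}(y)D\omega(y)\,dy\right|\leq C\|\omega\|_1,
\end{equation}
where the kernel obeys $|\mathsf{k}|\leq C\dist(x,y)^{1-d}$ and $|\nabla_{x,y}\mathsf{k}|\leq C\dist(x,y)^{-d}$.
\end{lem}

\begin{proof}
In a parallel orthonormal frame, $D$ acts componentwise as $D_0=d+d^*$. Interior estimates for $D_0$ give \eqref{eq:elliptic} and its higher-order versions, uniformly in $\Gamma$. Since $\|D^k\Pi\omega\|_2\leq\|\omega\|_2$, the operator $\Pi$ is bounded from $L^2$ to $C^k_\Gamma$. By duality it is bounded from $L^1$ to $L^2$, and $\Pi=\Pi^2$ gives the first bound in \eqref{eq:PiQ}. Next, $\|Q\omega\|_2\leq\|\omega\|_2$ and $DQ=\Pi^\perp$, so \eqref{eq:elliptic} with $r=2d$ shows that $Q$ is bounded on $L^\infty$. By duality it is bounded on $L^1$, and \eqref{eq:elliptic} then gives the last bound.

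Let $H_0$ be the projection onto $\Ker D_0$ and $Q_0$ the inverse of $D_0$ on the orthogonal complement. Then $Q_0$ is a pseudodifferential operator of order $-1$, so its kernel $\mathsf{k}$ has the stated bounds \cite[Section VI.4]{Stein}. Writing $\chi_0=\chi_{x_0,0}$, we have
\[
\chi_0\omega=Q_0(\chi_0D_0\omega)+Q_0([D_0,\chi_0]\omega)+H_0(\chi_0\omega).
\]
This gives \eqref{eq:representation}, because $[D_0,\chi_0]$ vanishes on $B_{\rho_0/2}(x_0)$.
\end{proof}

The theorem of Coifman, Lions, Meyer, and Semmes \cite{CLMS}, combined with Hardy--BMO duality \cite{FS}, states that for real $\Psi,v,w\in C_c^\infty(\RR^d)$,
\begin{equation}
\label{eq:CLMS}
\left|\int\Psi\,(\partial_iv\,\partial_jw-\partial_jv\,\partial_iw)\right|\leq C\|\Psi\|_{\mathrm{BMO}}\|\nabla v\|_{L^2}\|\nabla w\|_{L^2}.
\end{equation}
Compare Rivi\`ere and Struwe \cite{RS} for its use with gauges in Morrey spaces.

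\begin{lem}[Div--curl estimate]
\label{lem:divcurl}
Let $a\in\Omega^1(X;\ad P)$ obey $\Pi^\perp d_\Gamma^*a=0$. Then for smooth sections $v,w$ of $\End E$,
\[
|(\Pi^\perp a,w\,d_\Gamma v)|+|(\Pi^\perp a,(d_\Gamma v)w)|\leq C\|a\|_{\cM_1}\|d_\Gamma v\|_2\|d_\Gamma w\|_2.
\]
\end{lem}

\begin{proof}
Put $a'=\Pi^\perp a$ and $\mu=\|a\|_{\cM_1}$. Since $d_\Gamma^*a'=0$, the form $\psi=Qa$ has degree two and $D\psi=d_\Gamma^*\psi=a'$. By \eqref{eq:PiQ}, we have $\|a'\|_{\cM_1}+\|\psi\|_1\leq C\mu$. The two pairings equal $(\psi,d_\Gamma w\wedge d_\Gamma v)$ and $-(\psi,d_\Gamma v\wedge d_\Gamma w)$.

Use a fixed partition of unity subordinate to balls of radius $\rho_0/4$, with normal coordinates and parallel frames. Each pairing becomes a finite sum of integrals as in \eqref{eq:CLMS}, where $\Psi$ is a component of $\psi$ times a fixed smooth function supported in one of the balls. We may subtract their means from the components of $v$ and $w$ and cut them off outside that ball. By the Poincar\'e inequality, it then suffices to show that $\|\Psi\|_{\mathrm{BMO}}\leq C\mu$.

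By \eqref{eq:representation}, up to an error bounded by $C\mu$, the function $\Psi$ is the integral of $a'$ against a kernel with the same bounds as $\mathsf{k}$. Given a Euclidean ball $B$ of radius $\rho$, the part of $a'$ inside $2B$ contributes at most $C\rho^{1-d}\int_{2B}|a'|\leq C\mu$ to the mean oscillation on $B$. The remaining part contributes at most $C\rho\sum_{i\geq1}(2^i\rho)^{-d}\int_{2^{i+1}B}|a'|\leq C\mu$.
\end{proof}

\section{{\L}ojasiewicz exponents for representation varieties}
\label{sec:exponent}

\subsection{Exponents of analytic germs}
Let $\Phi$ be a real analytic map from a manifold to a Euclidean space, with zero set $Z$. We call $\lambda\in(0,1]$ \emph{admissible at} $z\in Z$ if $\dist(\cdot,Z)\leq C|\Phi|^\lambda$ near $z$, for some $C$.

Two germs $(\Phi,z)$ and $(\Phi',z')$ are \emph{isomorphic} if they define isomorphic germs of real analytic spaces, possibly nonreduced. In coordinates, this means that there are analytic germs $f$ and $f'$, with $f(z)=z'$ and $f'(z')=z$, such that the components of $\Phi'\circ f$ and $f'\circ f-\mathrm{id}$ lie in the ideal generated by those of $\Phi$, and symmetrically. The same maps then give isomorphisms at all nearby zeros, and $\dim\Ker D\Phi(z)=\dim\Ker D\Phi'(z')$. Isomorphic germs have the same admissible exponents, since
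\[
\dist(x,Z)\leq|x-f'(f(x))|+C\dist(f(x),Z')\leq C|\Phi(x)|+C|\Phi(x)|^\lambda
\]
when $\lambda$ is admissible at $z'$.

Relator maps for two finite presentations of a group have isomorphic germs at each representation. To obtain $f$ and $f'$, write the generators of each presentation as words in those of the other; see \cite{LM}. Hence Definition \ref{defn:lambda} is independent of the presentation.

\begin{lem}[Dichotomy for analytic germs]
\label{lem:dichotomy}
At each $z\in Z$, one of the following holds.
\begin{enumerate}
\item Near $z$, the set $Z$ is a submanifold with $T_zZ=\Ker D\Phi(z)$, and $1$ is admissible at $z$.
\item Some vector in $\Ker D\Phi(z)$ is tangent to no smooth curve in $Z$, and no $\lambda>1/2$ is admissible at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
After an analytic change of coordinates in the source and a linear one in the target, we have $z=0$ and $\Phi(x',x'')=(x',\Phi''(x',x''))$ with $D\Phi''(0)=0$. If $\Phi''(0,\cdot)\equiv0$, then $Z=\{x'=0\}$ and (1) holds. Otherwise, choose $v$ at which the lowest nonzero homogeneous term of $\Phi''(0,\cdot)$ does not vanish. Near the origin, $Z$ misses an open cone around $(0,v)$. Thus $\dist((0,tv),Z)\geq t/C$ for small $t>0$, while $|\Phi(0,tv)|\leq Ct^2$.
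\end{proof}

\subsection{Approximate cocycles}
For each $j\geq0$, choose a maximal $(\rho_j/2)$-separated set $\{x_\alpha\}_{\alpha\in I_j}$ in $X$, where the index sets $I_j$ are disjoint. Put $U_\alpha=B_{\rho_j}(x_\alpha)$. These covers have multiplicity at most some $N$ independent of $j$. They have partitions of unity $\phi_\alpha\in C_c^\infty(U_\alpha)$ with $\sum_{\alpha\in I_j}|d\phi_\alpha|\leq C/\rho_j$.

A \emph{cochain of level $j$} is a family of elements $c_{\alpha\beta}\in G$, for $\alpha,\beta\in I_j$ with $U_\alpha\cap U_\beta\neq\emptyset$, such that $c_{\alpha\alpha}=1$ and $c_{\beta\alpha}=c_{\alpha\beta}^{-1}$. Its \emph{defect} is given by
\[
e(c,x):=\max\{|c_{\alpha\beta}c_{\beta\gamma}-c_{\alpha\gamma}|:x\in U_\alpha\cap U_\beta\cap U_\gamma\},\qquad e(c):=\max_xe(c,x).
\]
Let $\cC$ be the compact manifold of cochains of level $0$ and let $\cZ=\{e=0\}$ be the set of cocycles. A cocycle defines a flat bundle. Let $\cZ(P)$ be the set of cocycles for which this bundle is isomorphic to $P$.

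\begin{lem}[The exponent in terms of cochains]
\label{lem:Cech}
If $R(P)\neq\emptyset$, then $\lambda(P)$ exists and is rational, and
\begin{equation}
\label{eq:Loj}
\dist(c,\cZ)\leq Ce(c)^{\lambda(P)}\quad\text{on a neighborhood of }\cZ(P)\text{ in }\cC.
\end{equation}
If $\lambda(P)<1$, there are cochains $c_\nu\to c_\infty\in\cZ(P)$ with $\dist(c_\nu,\cZ)\geq C^{-1}e(c_\nu)^{\lambda(P)}>0$.
\end{lem}

\begin{proof}
The nerve of the cover of level $0$ is homotopy equivalent to $X$. A maximal tree in it gives the edge-path presentation of $\pi_1(X)$, with a generator for each of the $k$ remaining edges and a relator for each triangle. The cochains that equal $1$ on the tree form $G^k$, and there $e\asymp|\Phi|$. The action $c_{\alpha\beta}\mapsto k_\alpha c_{\alpha\beta}k_\beta^{-1}$ preserves the defect and the bundle type. Fixing $k_\alpha=1$ at one vertex, we obtain a diffeomorphism $G^{|I_0|-1}\times G^k\to\cC$ that carries $G^{|I_0|-1}\times R$ onto $\cZ$. Hence the inequalities in Definition \ref{defn:lambda} and in \eqref{eq:Loj} hold for the same exponents.

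The rest is the classical rationality of {\L}ojasiewicz exponents \cite{BR}. Let $K$ be a compact semialgebraic neighborhood of $\cZ(P)$ that meets no other component of $\cZ$. The function
\[
\omega(t)=\max\{\dist(c,\cZ):c\in K,\ e(c)\leq t\}
\]
is semialgebraic and tends to $0$ with $t$. So it either vanishes for small $t$ or is asymptotic to a positive multiple of $t^\mu$, with $\mu>0$ rational \cite{BCR}. Accordingly, $\lambda(P)=1$ or $\lambda(P)=\min\{1,\mu\}$. If $\mu<1$, take for $c_\nu$ a convergent sequence of maximizers as $t\to0$.
\end{proof}

Only finitely many bundles over $X$ carry flat connections, up to isomorphism, since $R$ has finitely many components. Thus the constant and the size of the neighborhood in \eqref{eq:Loj} can be taken independent of $P$.

\section{Construction of a nearby flat connection}
\label{sec:flat}

\subsection{Gluing isomorphisms and correcting cocycles}

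\begin{lem}[Gluing of local isomorphisms]
\label{lem:glue}
Let $(P,A)$ and $(P',A')$ be smooth $G$-bundles with connections. Let $\{\psi_i\}$ be a partition of unity subordinate to a finite open cover $\{V_i\}$, and let $f_i:P|_{V_i}\to P'|_{V_i}$ be smooth isomorphisms. Put $\omega(x)=\max\{|f_i-f_{i'}|(x):x\in V_i\cap V_{i'}\}$. If $\sup\omega$ is less than a constant depending only on $G$, then there is a smooth isomorphism $f:P\to P'$ with
\[
|f^*A'-A|(x)\leq C\max_{V_i\ni x}|f_i^*A'-A|(x)+C\omega(x)\sum_i|d\psi_i|(x).
\]
\end{lem}

\begin{proof}
Regard isomorphisms as sections of $\Hom(E,E')$, with the connection $\nabla$ induced by $A$ and $A'$. Then $|\nabla f_i|=|f_i^*A'-A|$. The nearest-point projection onto $G$ is smooth near $G$ and commutes with left and right multiplication by $G$. Applied to $\bar f=\sum\psi_if_i$, it gives an isomorphism $f$. Computing in frames whose connection forms vanish at a given point, we see that $|\nabla f|\leq C|\nabla\bar f|$. Finally, $\nabla\bar f=\sum\psi_i\nabla f_i+\sum d\psi_i\,(f_i-f_{i'})$ on $V_{i'}$.
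\end{proof}

We shall always take $f_i$ to send a local section $\tau$ to $\tau'k$, with $k\in G$ constant. In that case, $|f_i^*A'-A|\leq|\tau^*A|+|\tau'^*A'|$.

The next lemma is a center-of-mass construction of the kind introduced by Grove, Karcher, and Ruh \cite{GKR}.

\begin{lem}[Connection associated with an approximate cocycle]
\label{lem:correct}
There is $\delta>0$, independent of $j$, such that each cochain $c$ of level $j$ with $e(c)\leq\delta$ determines a smooth $G$-bundle $P^c$, a connection $A^c$, and sections $\tau_\alpha$ over $U_\alpha$, with
\[
|\tau_\alpha^{-1}\tau_\beta-c_{\alpha\beta}|+\rho_j|\tau_\alpha^*A^c|+\rho_j^2|F_{A^c}|\leq Ce(c,\cdot)\quad\text{on }U_\alpha\cap U_\beta.
\]
\end{lem}

\begin{proof}
First consider a set $I$ with at most $N$ elements, a probability vector $w$ on $I$, and a cochain $(c_{\alpha\beta})_{\alpha,\beta\in I}$ with defect $e\leq\delta$. We claim that, for suitable $\delta$ and $\delta'$, there is exactly one cocycle $h$ on $I$ with $\max|h_{\alpha\beta}-c_{\alpha\beta}|\leq\delta'$ and
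\begin{equation}
\label{eq:center}
\sum_\beta w_\beta\,\varpi(c_{\alpha\beta}h_{\beta\alpha})=0\quad\text{for all }\alpha\in I.
\end{equation}
We also claim that $h$ is smooth in $w$ and that $|h-c|+|\partial_wh|\leq Ce$.

It suffices to treat the weights with $w_o\geq1/(2N)$, for each fixed $o\in I$. The problem is invariant under the action of $G^I$, so we may assume that $c_{\alpha o}=1$ for all $\alpha$. Then $|c_{\alpha\beta}-1|\leq e$. Write $h_{\alpha\beta}=k_\alpha k_\beta^{-1}$ with $k_o=1$. Equation \eqref{eq:center} becomes
\[
Y_\alpha:=\sum_\beta w_\beta\,\varpi(k_\alpha^{-1}c_{\alpha\beta}k_\beta)=0.
\]
Since $\varpi(k^{-1})=-\varpi(k)$, we have $\sum w_\alpha Y_\alpha=0$ identically, so the equation with $\alpha=o$ may be dropped. When $c=1$, a solution is $k=1$, for every $w$. The linearization there is $\xi\mapsto(\bar\xi-\xi_\alpha)_{\alpha\neq o}$, where $\xi_o=0$ and $\bar\xi=\sum w_\beta\xi_\beta$. On its kernel we have $\bar\xi=(1-w_o)\bar\xi$, so it is invertible. The implicit function theorem, with $w$ in a compact set, gives a unique solution $k(c,w)$ near $1$, smooth in both variables. Since $k(1,w)\equiv1$, we have $|k-1|+|\partial_wk|\leq Ce$. This proves the claims.

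Apply this at each $x\in X$, with $I(x)=\{\alpha\in I_j:x\in U_\alpha\}$ and $w_\alpha=\phi_\alpha(x)$, to obtain $h_{\alpha\beta}(x)$. For $y$ near $x$, we have $I(x)\subset I(y)$, and $\phi_\beta(y)=0$ for $\beta\notin I(x)$. By uniqueness, the restriction of $h(y)$ to $I(x)$ is the solution for the set $I(x)$ and the weights $\phi_\alpha(y)$. So the $h_{\alpha\beta}$ are smooth transition functions, and $|h_{\alpha\beta}-c_{\alpha\beta}|+\rho_j|dh_{\alpha\beta}|\leq Ce(c,\cdot)$.

They define $P^c$ and sections with $\tau_\beta=\tau_\alpha h_{\alpha\beta}$. Let $A^c=\sum\phi_\beta\Theta_\beta$, where $\Theta_\beta$ is the connection for which $\tau_\beta$ is parallel. With $\theta_\beta=h_{\beta\alpha}^{-1}dh_{\beta\alpha}$, we have
\[
\tau_\alpha^*A^c=\sum_\beta\phi_\beta\theta_\beta,\qquad d(\tau_\alpha^*A^c)=\sum_\beta(d\phi_\beta\wedge\theta_\beta-\phi_\beta\,\theta_\beta\wedge\theta_\beta).
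\]
The remaining bounds follow.
\end{proof}

\subsection{Comparison across dyadic scales}
The construction below is an analogue for connections of the smoothing of manifold-valued maps with small mean oscillation; see Brezis and Nirenberg \cite{BN}.

\begin{prop}[Pointwise distance to a flat connection]
\label{prop:flat}
If $A$ is smooth and obeys \eqref{eq:small} with $\eps$ small enough, then there is a smooth flat connection $\Gamma$ on $P$ with
\[
|A-\Gamma|\leq C_0\left(\cI|F_A|+\|F_A\|_1^{\lambda(P)}\right),\qquad C_0=C_0(X,g,G).
\]
\end{prop}

\begin{proof}
We may assume that $F_A\not\equiv0$. Put $e_j(x)=\rho_j^{2-d}\int_{B_{9\rho_j}(x)}|F_A|$. Then
\begin{equation}
\label{eq:ej}
e_j\leq C\eps,\qquad e_{j+1}\leq Ce_j,\qquad\sum_{j\geq0}e_j/\rho_j\leq C\,\cI|F_A|.
\end{equation}

\setcounter{step}{0}
\begin{step}[Approximate cocycles]
For $\alpha\in I_j$, let $\sigma_\alpha$ be the section over $B_{8\rho_j}(x_\alpha)$ given by Lemma \ref{lem:radial}. Suppose that $\alpha\in I_j$, $\beta\in I_j\cup I_{j+1}$, and $x_0\in U_\alpha\cap U_\beta$. Both sections are defined on $B=B_{3\rho_j}(x_0)$, where $|d(\sigma_\alpha^{-1}\sigma_\beta)|\leq|\sigma_\alpha^*A|+|\sigma_\beta^*A|$. For every $x\in U_\alpha\cap U_\beta$, the ball $B$ contains $B_{\rho_j}(x)$, and the domains of both sections lie in $B_{9\rho_j}(x)$. So \eqref{eq:Poincare} provides a value $c_{\alpha\beta}$ of $\sigma_\alpha^{-1}\sigma_\beta$ on $B$ such that
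\[
\fint_{B_{\rho_j}(x)}|\sigma_\alpha^{-1}\sigma_\beta-c_{\alpha\beta}|\leq Ce_j(x)\quad\text{for all }x\in U_\alpha\cap U_\beta.
\]
Make one choice for each unordered pair and put $c_{\beta\alpha}=c_{\alpha\beta}^{-1}$. The functions $\sigma_\alpha^{-1}\sigma_\beta$ satisfy the cocycle identity exactly. Averaging over $B_{\rho_{j+1}}(x)$ gives
\begin{equation}
\label{eq:triple}
|c_{\alpha\beta}c_{\beta\gamma}-c_{\alpha\gamma}|\leq Ce_j(x)\quad\text{if }\alpha,\beta,\gamma\in I_j\cup I_{j+1}\text{ and }x\in U_\alpha\cap U_\beta\cap U_\gamma.
\end{equation}
For small $\eps$, Lemma \ref{lem:correct} therefore applies at every level. It yields bundles with connections $(P_j,A_j)$ and sections $\tau_\alpha$, for $\alpha\in I_j$.
\end{step}

\begin{step}[Consecutive levels]
For $\alpha\in I_j$ and $\beta\in I_{j+1}$, define $f_{\alpha\beta}:P_{j+1}\to P_j$ over $U_\alpha\cap U_\beta$ by $\tau_\beta\mapsto\tau_\alpha c_{\alpha\beta}$. In the frames $\tau_\beta$ and $\tau_\alpha$, another such map $f_{\alpha'\beta'}$ is represented by $(\tau_\alpha^{-1}\tau_{\alpha'})c_{\alpha'\beta'}(\tau_{\beta'}^{-1}\tau_\beta)$. This is within $Ce_j$ of $c_{\alpha\beta}$, by Lemma \ref{lem:correct} and \eqref{eq:triple}. Lemma \ref{lem:glue}, with the partition of unity $\{\phi_\alpha\phi_\beta\}$, gives an isomorphism $P_{j+1}\cong P_j$ under which
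\[
|A_{j+1}-A_j|\leq Ce_j/\rho_j.
\]
\end{step}

\begin{step}[The finest level]
For $\alpha,\beta\in I_J$, the supremum bound in Lemma \ref{lem:radial} gives
\[
\rho_J|\sigma_\alpha^*A|+|\sigma_\alpha^{-1}\sigma_\beta-c_{\alpha\beta}|+e_J\leq C\rho_J^2\|F_A\|_\infty\quad\text{on }U_\alpha\cap U_\beta.
\]
For large $J$, the maps $\sigma_\alpha\mapsto\tau_\alpha$ thus glue to an isomorphism $P\cong P_J$ with $|A-A_J|\leq C\rho_J\|F_A\|_\infty$. Choose $J$ so that this is at most $\|F_A\|_1$.
\end{step}

\begin{step}[The coarsest level]
The cochain $c$ of level $0$ has $e(c)\leq C\|F_A\|_1\leq C\eps$. Let $c'$ be a nearest point of $\cZ$. Since $\cC$ is compact, $|c-c'|$ is as small as we wish when $\eps$ is small. Let $(P',\Gamma)$ be the flat bundle defined by $c'$, with parallel sections $\tau'_\alpha$. The maps $\tau_\alpha\mapsto\tau'_\alpha$ glue to an isomorphism $P_0\cong P'$ with
\[
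|A_0-\Gamma|\leq C(|c-c'|+\|F_A\|_1).
\]
We now have $P\cong P_J\cong\dots\cong P_0\cong P'$. Hence $c'\in\cZ(P)$, and \eqref{eq:Loj} gives $|c-c'|\leq C\|F_A\|_1^{\lambda(P)}$. Pull $\Gamma$ back to $P$, add the estimates of Steps 2--4, and use \eqref{eq:ej}.\qedhere
\end{step}
\end{proof}

\section{Transformation to Coulomb gauge}
\label{sec:Coulomb}
Let $A$ and $\Gamma$ be as in Proposition \ref{prop:flat}, with $F_A\not\equiv0$. Put
\[
b=A-\Gamma,\qquad s=\|F_A\|_1^{\lambda(P)},\qquad W=s+\cI|F_A|,\qquad\kappa=s+\|F_A\|_{\cM_2}.
\]
Thus $|b|\leq C_0W$ and $\|F_A\|_1\leq s$. The function $W$ is bounded and at least $s>0$. We can make $\kappa$ as small as we wish by decreasing $\eps$. Fix $\eta=1/(2d)$ and $q=1/(1-\eta)$, so that $1<q<d/(d-1)$.

\subsection{Pointwise estimates}

\begin{lem}[Properties of the majorant]
\label{lem:W}
Let $m_j(x)=(\fint_{B_{\rho_j}(x)}W^q)^{1/q}$. Then
\[
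\|W\|_q\leq Cs,\qquad\|W\|_{\cM_1}\leq C\kappa,\qquad\sum_{j\geq0}\rho_j^\eta m_j^{1+\eta}\leq C\kappa^\eta W.
\]
\end{lem}

\begin{proof}
The first bound follows from Minkowski's inequality, since $(d-1)q<d$. Fix $x$ and put
\[
S_j=s+\int_X|F_A|(y)\max\{\rho_j,\dist(x,y)\}^{1-d}\,dy,\qquad S_{-1}=0.
\]
The sequence $S_j$ is nondecreasing and bounded by $W(x)$. Split $|F_A|$ into its parts inside and outside $B_{2\rho_j}(x)$, and apply Minkowski's inequality to the first part. This gives $m_j(x)\leq CS_j$. Summing over dyadic annuli gives $\rho_jS_j\leq C\kappa$, and the second bound follows. Finally, $S_j^{1+\eta}\leq2\sum_{i\leq j}S_i^\eta(S_i-S_{i-1})$. Exchanging the order of summation,
\[
\sum_j\rho_j^\eta S_j^{1+\eta}\leq C\sum_i(\rho_iS_i)^\eta(S_i-S_{i-1})\leq C\kappa^\eta W(x).\qedhere
\]
\end{proof}

For $a\in\Omega^1(X;\ad P)$, work in a $\Gamma$-parallel trivialization over $B=B_{\rho_j}(x)$ and define
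\[
\sfE_ja(x):=\inf_{\varphi:B\to\fg}\fint_B|a-d\varphi|,\qquad\sfN_ja(x):=\inf_{k:B\to G}\fint_B|a-k^{-1}dk|,
\]
where $\varphi$ and $k$ are smooth. Put $\sfE a=\sum_{j\geq0}\sfE_ja$ and $\sfN a=\sum_{j\geq0}\sfN_ja$. The quantity $\sfE a$ is homogeneous in $a$. On the other hand, $\sfN_ja(x)$ is the mean distance from $\Gamma+a$ to the flat connections on $P|_B$, so $\sfN a$ depends only on the gauge-equivalence class of $\Gamma+a$. The next lemma lets us use both properties.

\begin{lem}[Comparison of exact forms and flat connections]
\label{lem:EN}
If $|a|\leq KW$ and $K^{1+\eta}\kappa^\eta\leq1$, then
\[
\sfE a\leq C(\sfN a+W)\quad\text{and}\quad\sfN a\leq C(\sfE a+W),
\]
with $C$ independent of $K$.
\end{lem}

\begin{proof}
Let $B=B_{\rho_j}(x)$ and $m=Km_j(x)$, so that $(\fint_B|a|^q)^{1/q}\leq m$. Zero is a competitor in both infima, so we need only consider competitors $\omega$ with $\fint_B|\omega|\leq2m$.

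If $\omega=k^{-1}dk$, then by \eqref{eq:Poincare} we may multiply $k$ on the left by a constant to arrange that $\fint_B|k-1|\leq C\rho_jm$. Put $\omega'=d\varpi(k)=\varpi(k\omega)$ and $\theta=|k-1|$. If instead $\omega=d\varphi$, normalize $\varphi$ to have mean zero. Put
\[
\omega'=e^{-\varphi}de^\varphi=\int_0^1\Ad(e^{-t\varphi})\,d\varphi\,dt,\qquad\theta=\min\{1,|\varphi|\}.
\]
In both cases, $\omega'$ is a competitor for the other infimum, and we have $|\omega-\omega'|\leq C\theta|\omega|$, $\theta\leq C$, and $\fint_B\theta\leq C\rho_jm$. Hence $|a-\omega'|\leq C|a-\omega|+C\theta|a|$. By H\"older's inequality,
\[
\fint_B\theta|a|\leq\Big(\fint_B\theta^{1/\eta}\Big)^\eta m\leq C(\rho_jm)^\eta m=CK^{1+\eta}\rho_j^\eta m_j(x)^{1+\eta}.
\]
Take infima, sum over $j$, and apply Lemma \ref{lem:W}.
\end{proof}

\begin{lem}[Pointwise elliptic estimate]
\label{lem:pointwise}
Every $a\in\Omega^1(X;\ad P)$ obeys
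\[
|a|\leq C(\sfE a+\|d_\Gamma^*a\|_\infty+\|a\|_1).
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:representation} with $x_0=x$. The contribution of $d^*a$ is at most $C\|d_\Gamma^*a\|_\infty$. For the contribution of $da$, write $\chi_{x,0}=\sum_j\psi_j$ away from $x$, where $\psi_j=\chi_{x,j}-\chi_{x,j+1}$ is supported in $B_{\rho_j}(x)\setminus B_{\rho_j/4}(x)$. For any $\varphi$, we have $da=d(a-d\varphi)$, and integration by parts gives
\[
\left|\int\mathsf{k}(x,y)\psi_j(y)\,da(y)\,dy\right|\leq C\rho_j^{-d}\int_{B_{\rho_j}(x)}|a-d\varphi|.
\]
Take the infimum over $\varphi$ and sum over $j$.
\end{proof}

\subsection{Existence of the Coulomb gauge}
We use Uhlenbeck's continuity method \cite{UhlLp} to solve the Coulomb equation modulo $\Ran\Pi$, and then minimize the $L^2$ norm among the solutions.

\begin{prop}[Coulomb gauge with a pointwise bound]
\label{prop:Coulomb}
If $\kappa$ is small enough, depending only on $(X,g,G)$, then there is a smooth gauge transformation $u$ with $d_\Gamma^*(u(A)-\Gamma)=0$ and $|u(A)-\Gamma|\leq CW$.
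\end{prop}

\begin{proof}
Let $K\geq\max\{1,C_0\}$. In this proof, $\kappa$ is assumed small in terms of $K$, and the constants $C$, $C_1$, $C_2$ do not depend on $K$. We may therefore take $K\geq2\max\{C_1,C_2\}$, where $C_1$ and $C_2$ appear in Steps 3 and 4.

For $t\in[0,1]$ and a gauge transformation $u$ of class $C^{2,1/2}$, write
\begin{equation}
\label{eq:a}
a=a(t,u):=u(\Gamma+tb)-\Gamma,\quad\text{so that}\quad d_\Gamma u=ua-tbu.
\end{equation}
Let $\cS$ be the set of pairs $(t,u)$ with $\Pi^\perp d_\Gamma^*a=0$ and $|a|\leq KW$.

\setcounter{step}{0}
\begin{step}[Compactness and an a priori estimate]
On $\cS$, the form $d_\Gamma u$ is uniformly bounded, and $d_\Gamma^*a=d_\Gamma^*\Pi a$ is bounded in every $C^k$. By \eqref{eq:a},
\[
\Delta_\Gamma u=u\,d_\Gamma^*a-\sum_i(\nabla_iu)a_i-t\,d_\Gamma^*(bu).
\]
So $u$ is bounded in $W^{2,r}$ for every $r<\infty$, and then in every $C^k$ by Schauder estimates. These bounds may depend on $A$. Thus $\cS$ consists of smooth pairs and is compact in the $C^\infty$ topology.

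Let $(t,u)\in\cS$. Lemma \ref{lem:radial} gives $\sfN b\leq C\,\cI|F_A|\leq CW$. Three applications of Lemma \ref{lem:EN} give, in turn,
\[
\sfE(tb)\leq\sfE b\leq CW,\qquad\sfN a=\sfN(tb)\leq CW,\qquad\sfE a\leq CW.
\]
By Lemma \ref{lem:pointwise} and \eqref{eq:PiQ}, we conclude that
\begin{equation}
\label{eq:apriori}
|a|\leq C(W+\|a\|_1)\quad\text{on }\cS.
\end{equation}
Lemma \ref{lem:W} also gives $\|a\|_q\leq CKs$ and $\|a\|_{\cM_1}\leq CK\kappa$ on $\cS$.
\end{step}

\begin{step}[The linearized equation]
The derivative of $a$ in the direction $u\xi$ is $d_\Gamma\xi+[a,\xi]$. Put $L\xi=\Pi^\perp d_\Gamma^*(d_\Gamma\xi+[a,\xi])$. We claim that at each point of $\cS$,
\begin{equation}
\label{eq:kernel}
L\xi=0\quad\text{implies}\quad\|\Pi^\perp\xi\|_2\leq\|\Pi\xi\|_2.
\end{equation}
Such a $\xi$ is smooth. Pair the equation with $\zeta=\Pi^\perp\xi$ and split $a=\Pi^\perp a+\Pi a$. Lemma \ref{lem:divcurl} and \eqref{eq:PiQ} give
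\[
\|d_\Gamma\zeta\|_2^2=-(a,[\xi,d_\Gamma\zeta])\leq CK\kappa(\|d_\Gamma\xi\|_2+\|\xi\|_2)\|d_\Gamma\zeta\|_2.
\]
By the definition of $\Pi$, we have $\|\zeta\|_2\leq\|d_\Gamma\zeta\|_2$ and $\|d_\Gamma\Pi\xi\|_2\leq\|\Pi\xi\|_2$. Hence $\|d_\Gamma\zeta\|_2\leq CK\kappa(\|d_\Gamma\zeta\|_2+\|\Pi\xi\|_2)$, and \eqref{eq:kernel} follows.
\end{step}

\begin{step}[The continuity method]
With $\gamma$ as in \eqref{eq:gamma}, define the compact set
\[
\cT=\Big\{(t,u)\in\cS:\Pi\varpi(u)=0,\ \fint_X|u-1|\leq\gamma\Big\}.
\]
It contains $(0,1)$. We show that its projection to $[0,1]$ is open.

Let $(t,u)\in\cT$. Put $\varphi=\varpi(u)$ and $\beta=\varpi(tbu+(1-u)a)$. Then \eqref{eq:a} gives $a=d_\Gamma\varphi+\beta$. Since $\Pi\varphi=0$, we have $\Delta_\Gamma\varphi=-\Pi^\perp d_\Gamma^*\beta$, so $-\varphi$ is the component of $Q\beta$ of degree zero. Fix $r=(1+q)/2$ and define $m$ by $1/m=1/r-1/q$. By \eqref{eq:PiQ} and H\"older's inequality,
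\begin{equation}
\label{eq:low}
\|\varphi\|_1+\|a\|_1\leq C\|\beta\|_r\leq Cs+CKs\|u-1\|_m.
\end{equation}
In particular, $\|\varphi\|_1\leq CKs$.

The function $\theta=|u-1|$ has mean $\bar\theta\leq\gamma$ and obeys $|d\theta|\leq|a|+|b|$. The Poincar\'e inequality gives $\|\theta-\bar\theta\|_1\leq CKs$. Where $\theta\leq2\gamma$, we have $\theta\leq2|\varphi|$ by \eqref{eq:gamma}. Elsewhere, we have $\theta\leq2|\theta-\bar\theta|$. So $\|u-1\|_1\leq CKs$, and $\|u-1\|_m\leq C(K\kappa)^{1/m}$ because $u$ is bounded. For small $\kappa$, the estimates \eqref{eq:low} and \eqref{eq:apriori} now give
\begin{equation}
\label{eq:improved}
\|a\|_1\leq Cs,\qquad|a|\leq C_1W\leq\tfrac12KW,\qquad\fint_X|u-1|\leq\tfrac12\gamma.
\end{equation}
Thus the inequalities defining $\cT$ hold on a neighborhood of $(t,u)$.

The equations defining $\cT$ can be written as $\Pi^\perp d_\Gamma^*a+\Pi\varpi(u)=0$. The linearization in $u$ is
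\[
C^{2,1/2}(X;\ad P)\ni\xi\longmapsto L\xi+\Pi\varpi(u\xi)\in C^{0,1/2}(X;\ad P).
\]
This is a compact perturbation of $\Delta_\Gamma$, so it has index zero. If $\xi$ is in its kernel, then $L\xi=0$ and $\Pi\xi=\Pi\varpi((1-u)\xi)$. By \eqref{eq:kernel} and \eqref{eq:PiQ},
\[
\|\xi\|_2\leq2\|\Pi\xi\|_2\leq C\|u-1\|_2\|\xi\|_2\leq C(K\kappa)^{1/2}\|\xi\|_2,
\]
so $\xi=0$. The implicit function theorem gives openness. Hence $\cT$ contains a pair $(1,u_0)$.
\end{step}

\begin{step}[Minimization]
Let $u_1$ minimize $\|a(1,u)\|_2$ over the nonempty compact set $\{u:(1,u)\in\cS\}$. Put $a_i=a(1,u_i)$, $v=u_0^{-1}u_1$, and $\omega=(d_\Gamma v)v^{-1}$. Then $a_1=v^{-1}(a_0+\omega)v$ and $|d_\Gamma v|=|d_\Gamma v^{-1}|=|\omega|$. By minimality, Lemma \ref{lem:divcurl}, \eqref{eq:PiQ}, and \eqref{eq:improved},
\[
\|\omega\|_2^2\leq-2(\Pi^\perp a_0,\omega)-2(\Pi a_0,\omega)\leq CK\kappa\|\omega\|_2^2+Cs\|\omega\|_2.
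\]
So $\|\omega\|_2\leq Cs$, and hence $\|a_1\|_1\leq Cs$. By \eqref{eq:apriori}, we have $|a_1|\leq C_2W\leq\frac12KW$.

It remains to show that $f=d_\Gamma^*a_1\in\Ran\Pi$ vanishes. At $(1,u_1)$, the operator $L$ maps the $C^{2,1/2}$ sections in $\Ran\Pi^\perp$ to the $C^{0,1/2}$ sections in $\Ran\Pi^\perp$ with index zero. It is injective there by \eqref{eq:kernel}. The implicit function theorem gives a $C^1$ curve $\zeta(\tau)\in\Ran\Pi^\perp$, with $\zeta(0)=0$, such that $(1,u_1\exp(\tau f+\zeta(\tau)))\in\cS$ for small $|\tau|$. Put $\xi=f+\zeta'(0)$. By minimality, and because $(a_1,[a_1,\xi])=0$,
\[
0=(a_1,d_\Gamma\xi+[a_1,\xi])=(f,\xi)=\|f\|_2^2.
\]
Thus $u_1$ is the required gauge transformation.\qedhere
\end{step}
\end{proof}

\subsection{Sobolev estimates and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $A$ is smooth. If $A$ is flat, take $\Gamma=A$. Otherwise, apply Propositions \ref{prop:flat} and \ref{prop:Coulomb}, and rename $u^{-1}(\Gamma)$ as $\Gamma$. Then $a=A-\Gamma$ obeys \eqref{eq:Coulomb} and \eqref{eq:pointwise}.

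We now use Hedberg's argument \cite{Hedberg}. Let $M$ be the Hardy--Littlewood maximal operator. Splitting the Riesz potential at distance $\rho$ gives $\cI|F_A|\leq C(\rho M|F_A|+\eps/\rho)$ for every $\rho>0$. So $(\cI|F_A|)^2\leq C\eps M|F_A|$. Since $Da=F_A-a\wedge a$, we obtain
\[
|Da|\leq|F_A|+C\eps M|F_A|+Cs^2.
\]
We also have $\|a\|_1\leq Cs$. The maximal theorem and \eqref{eq:elliptic} give \eqref{eq:Sobolev} for every $r\in(1,\infty)$, with $\eps$ and $\Gamma$ independent of $r$.

For general $A$, halve $\eps$ and choose smooth connections $A_\nu\to A$ in $W^{1,p}$. Since $p>d/2$, we have $F_{A_\nu}\to F_A$ in $L^p$ and in $\cM_2$. Let $\Gamma_\nu$ be the flat connections just constructed and put $a_\nu=A_\nu-\Gamma_\nu$. By \eqref{eq:Sobolev} and the Kato and Sobolev inequalities, $a_\nu$ is bounded in $L^{2p}$. For a fixed smooth connection $A'$, it follows that
\[
\nabla_{A'}a_\nu=\nabla_{\Gamma_\nu}a_\nu+[A'-A_\nu+a_\nu,a_\nu]
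\]
is bounded in $L^p$. A subsequence of $a_\nu$ converges to some $a$, weakly in $W^{1,p}$ and strongly in $L^{2p}$. Then $\Gamma=A-a$ is flat, and $\nabla_{\Gamma_\nu}a_\nu\rightharpoonup\nabla_\Gamma a$ in $L^p$. Moreover, $\cI|F_{A_\nu}|\to\cI|F_A|$ in $L^1$. So \eqref{eq:Coulomb}--\eqref{eq:Sobolev} pass to the limit.
\end{proof}

\section{Optimality of the exponent}
\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose first that $\lambda(P)<1$. Let $c=c_\nu$ be as in Lemma \ref{lem:Cech}, with $\nu$ large. Lemma \ref{lem:correct} gives $(P^c,A^c)$ and sections $\tau_\alpha$, with $\|F_{A^c}\|_\infty\leq Ce(c)$. By Lemma \ref{lem:glue}, the bundle $P^c$ is isomorphic to the flat bundle of $c_\infty$, and hence to $P$.

Let $\Gamma$ be any flat $W^{1,p}$ connection on $P^c$, and put $\delta=\|A^c-\Gamma\|_1+e(c)$. Choose $\Gamma$-parallel sections $\tau_\alpha k_\alpha$ over $U_\alpha$; these are of class $W^{2,p}$. We have $\int_{U_\alpha}|dk_\alpha|\leq C\delta$. By \eqref{eq:Poincare}, after multiplying $k_\alpha$ on the right by a constant, we have $\int_{U_\alpha}|k_\alpha-1|\leq C\delta$. The transition functions $c'_{\alpha\beta}=k_\alpha^{-1}(\tau_\alpha^{-1}\tau_\beta)k_\beta$ are constant and form a cocycle. Integrating over the finitely many sets $U_\alpha\cap U_\beta$ gives $|c'-c|\leq C\delta$. Therefore
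\[
C^{-1}e(c)^{\lambda(P)}\leq\dist(c,\cZ)\leq C\|A^c-\Gamma\|_1+Ce(c).
\]
For large $\nu$, the last term can be absorbed on the left. This proves the asserted bound and shows that $A^c$ is not flat.

Suppose now that $\lambda(P)=1$. Choose a smooth flat connection $\Gamma_0$, a parallel trivialization over a coordinate ball, and a nonzero $\xi\in\fg$. Let $\beta$ be a real one-form supported in the ball and equal to $x_1\,dx_2$ near its center. The connection $A_t=\Gamma_0+t\xi\beta$ has $\|F_{A_t}\|_\infty\asymp t$. Consider the circles $x_1^2+x_2^2=\rho^2$ with the other coordinates fixed and small, and with $\rho$ in a small fixed interval away from $0$. For small $t$, the holonomy of $A_t$ around each circle is at distance at least $t/C$ from $1$. A flat connection $\Gamma$ has a parallel section over the ball, so this distance is at most $\oint|A_t-\Gamma|$ for almost every circle. Integrating over the family gives $\|A_t-\Gamma\|_1\geq t/C$.
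\end{proof}

\section{Values of the optimal exponent}
\label{sec:values}

\subsection{The linear estimate and the Morse--Bott property}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\Gamma$ be a smooth flat connection with holonomy $z\in R(P)$. By Lemmas \ref{lem:dichotomy} and \ref{lem:Cech}, it suffices to show that the energy is Morse--Bott at $\Gamma$ if and only if every vector in $\Ker D\Phi(z)$ is tangent to a smooth curve in $R$.

We use the standard local description recalled in \cite[Appendix A.2]{Feehan}; see also \cite[Theorem 12.1.1]{MMR}. Near $\Gamma$, the critical points in the Coulomb slice are the flat connections. The kernel of the Hessian is the space $\mathbf{H}^1_\Gamma$ of harmonic one-forms. The flat connections in the slice are the image, under an embedding tangent to the inclusion of $\mathbf{H}^1_\Gamma$, of the zero set of an analytic Kuranishi map defined near $0\in\mathbf{H}^1_\Gamma$ and having zero derivative there. So the energy is Morse--Bott at $\Gamma$ exactly when the Kuranishi map vanishes identically. By Lemma \ref{lem:dichotomy}, this holds exactly when every harmonic form is tangent to a smooth curve of flat connections in the slice.

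Now $\Ker D\Phi(z)$ is the space of group cocycles $Z^1(\pi_1(X);\fg_z)$. The coboundaries are the vectors generated by conjugation, and the derivative of holonomy identifies $\mathbf{H}^1_\Gamma$ with the quotient. A smooth curve of flat connections has a smooth curve of holonomies. Conversely, a smooth curve in $R$ through $z$ is the holonomy of a smooth curve of flat connections through $\Gamma$, which can be moved into the slice by gauge transformations. So the two conditions agree.
\end{proof}

\subsection{Quadratic singularities and the square-root estimate}
A germ is \emph{quadratic} if it is isomorphic to $(\mathsf{q},0)$, where $\mathsf{q}$ is a homogeneous quadratic map between finite-dimensional real vector spaces. The next lemma uses this property at all points at once. Its proof is a dimension reduction; compare Fisher's gradient inequality for linear moment maps \cite[Theorem 4.7]{Fisher}.

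\begin{lem}[Exponent of an everywhere quadratic analytic space]
\label{lem:quadratic}
If the germ of an analytic map $\Phi$ is quadratic at every zero, then $1/2$ is admissible at every zero.
\end{lem}

\begin{proof}
Suppose not. Among the zeros at which $1/2$ is not admissible, choose $z$ with $\dim\Ker D\Phi(z)$ least. Let $(\Phi,z)\cong(\mathsf{q},0)$, with $\mathsf{q}$ defined on a Euclidean space $V$. Then $\dim V=\dim\Ker D\Phi(z)$. The set $V_0=\{v:D\mathsf{q}(v)=0\}$ is a linear subspace, and $\mathsf{q}$ is invariant under translation by $V_0$.

Let $v\in V_0^\perp$ be a unit vector with $\mathsf{q}(v)=0$. For small $t>0$, the germ $(\mathsf{q},tv)$ is isomorphic to a germ of $\Phi$, and $\dim\Ker D\mathsf{q}(tv)<\dim V$. By minimality, $1/2$ is admissible at $tv$, and so also at $v$ by homogeneity. Compactness now gives
\[
\dist(v,\mathsf{q}^{-1}(0))\leq C|\mathsf{q}(v)|^{1/2}
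\]
on the whole unit sphere of $V_0^\perp$. Both sides are homogeneous of degree one and invariant under $V_0$, so the inequality holds on $V$. Thus $1/2$ is admissible at $z$, a contradiction.
\end{proof}

\begin{thm}[Quadratic singularities of representation varieties]
\label{thm:GM}
\textup{(See Goldman and Millson \cite[Theorems 1, 3.1, 3.5, and 6.8]{GM}.)}
Let $Y$ be a closed, connected manifold and let $(P,\Gamma)$ be the flat bundle of $z\in\Hom(\pi_1(Y),G)$. Let $\mathcal{L}=(\Omega^*(Y;\ad P),d_\Gamma)$, a differential graded Lie algebra augmented by evaluation at a base point. If $\mathcal{L}$ is formal, that is, quasi-isomorphic as an augmented algebra to one with zero differential, then the germ of the relator map at $z$ is quadratic. If $Y$ is K\"ahler, then $\mathcal{L}$ is formal, through the quasi-isomorphisms
\begin{equation}
\label{eq:formal}
\mathcal{L}\longleftarrow(\Ker d_\Gamma^c,d_\Gamma)\longrightarrow(\Ker d_\Gamma^c/\Ran d_\Gamma^c,0).
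\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Let $Y$ be a manifold of one of the three listed types with $\pi_1(Y)\cong\pi_1(X)$. By Theorem \ref{thm:gap}, Lemma \ref{lem:quadratic}, and Theorem \ref{thm:GM}, it suffices to check that $\mathcal{L}$ is formal for every $z$. This holds if $Y$ is K\"ahler, and in particular for orientable surfaces. If $Y$ is a nonorientable surface, apply \eqref{eq:formal} on its orientation cover, with a lifted metric. The deck involution anticommutes with $d^c_\Gamma$, so it acts on all three algebras. Taking invariants preserves quasi-isomorphisms and proves formality over $Y$. If $Y$ is flat, the Bochner formula shows that the harmonic forms are the parallel forms. They form a subalgebra with zero differential, whose inclusion is a quasi-isomorphism.
\end{proof}

\subsection{Realization of rational exponents}
Kapovich and Millson \cite{KM} show that essentially arbitrary singularities defined over $\mathbb{Q}$ occur in open subsets of representation schemes. To compute $\lambda(P)$, we need to control every representation, so we give a direct construction. It uses commutators with constants from the alternating group on five letters to simulate multiplication, as in Barrington's theorem \cite{Barrington}.

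Let $H\subset\SU(2)$ be the binary icosahedral group and $\bar H\subset\SO(3)$ its image. For $u,v\in\SO(3)$, put $\ell(u)=|u-1|$ and $[u,v]=uvu^{-1}v^{-1}$. The function $\ell$ is subadditive and invariant under conjugation.

\begin{lem}[Multiplication by commutators]
\label{lem:product}
For $u,v\in\SO(3)$,
\[
\sum_{c\in\bar H}\ell([u,cvc^{-1}])\asymp\ell(u)\ell(v).
\]
\end{lem}

\begin{proof}
We may assume that $u,v\neq1$. Put $U=(u-1)/\ell(u)$ and $V=(v-1)/\ell(v)$. The ratio of the two sides is $\sum_c|UcVc^{-1}-cVc^{-1}U|$. Adding the skew-symmetric matrices of norm one to the set of possible $U$ gives a compact set of normal matrices, each with one-dimensional kernel. It suffices to show that the sum never vanishes for $U,V$ in this set.

If it vanishes, then $U$ preserves every line $c\Ker V$. Since $U$ is normal, each of these lines is equal or orthogonal to $\Ker U$. They span $\RR^3$ because $\bar H$ acts irreducibly, so one of them is $\Ker U$. By transitivity, any two distinct lines of the orbit are orthogonal. The orbit thus has three elements. This is impossible, because the simple group $\bar H$ of order $60$ has no subgroup of index three.
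\end{proof}

\begin{prop}[A group with prescribed exponent]
\label{prop:group}
Let $\lambda\in(0,1/2]$ be rational. There is a finitely presented group $\Lambda$ such that $\lambda$ is admissible at every point of $\Hom(\Lambda,\SO(3))$. Moreover, there is $z_0\in\Hom(\Lambda,\SU(2))$ such that no larger exponent is admissible at its projection $\bar z_0\in\Hom(\Lambda,\SO(3))$.
\end{prop}

\begin{proof}
Write $\lambda=m/(m+k)$ with integers $k\geq m\geq2$; constants here may depend on $k$ and $m$. Define finite sets of words in $H*\langle x,y\rangle$ by
\[
\cW_1=\{x\},\qquad\cW_{i+1}=\{[w,cxc^{-1}]:w\in\cW_i,\ c\in H\}.
\]
Since $H$ is perfect, a homomorphism $\iota:H\to\SO(3)$ is either trivial or has image conjugate to $\bar H$. Evaluate words using $\iota$ and elements $x,y\in\SO(3)$. If $\iota$ is nontrivial, Lemma \ref{lem:product} and induction give
\begin{equation}
\label{eq:powers}
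\sum_{w\in\cW_i}\ell(w)\asymp\ell(x)^i\quad\text{for }1\leq i\leq k.
\end{equation}
Let $\iota_0:H\to\bar H$ be the projection. By \eqref{eq:powers}, there are a word $w_0\in\cW_m$ and a sequence $x_\nu\to1$, with $x_\nu\neq1$, such that $\ell(w_0(\iota_0,x_\nu))\asymp\ell(x_\nu)^m$. Define $\Lambda$ as the quotient of $H*\langle x,y\rangle$ by the relators
\begin{equation}
\label{eq:relators}
[y,cwc^{-1}],\qquad c\in H,\quad w\in\cW_k\cup\{yw_0^{-1}\}.
\end{equation}
Present $H$ by its multiplication table.

Consider a tuple $z$ near a representation of $\Lambda$. Because $H$ is finite, each of its cocycles is a coboundary and so is tangent to a conjugation orbit. By Lemma \ref{lem:dichotomy}, we can move the $H$-coordinates of $z$ by at most $C|\Phi(z)|$ so that they form a homomorphism $\iota$. This increases $|\Phi|$ by at most a constant factor. So it suffices to treat tuples $(\iota,x,y)$.

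If $\iota$ is trivial, every word in $\cW_i$ with $i\geq2$ has the value $1$. All the relations \eqref{eq:relators} then hold, and the tuple is a representation. If $\iota$ is nontrivial, Lemma \ref{lem:product} and \eqref{eq:powers} give
\begin{equation}
\label{eq:defect}
|\Phi(\iota,x,y)|\asymp\ell(y)\,T,\qquad T:=\ell(yw_0^{-1})+\ell(x)^k.
\end{equation}
Since $T$ is bounded and $m\leq k$,
\[
\ell(y)\leq\ell(yw_0^{-1})+\ell(w_0)\leq T+C\ell(x)^m\leq CT^{m/k}.
\]
Hence $\ell(y)\leq C|\Phi(\iota,x,y)|^\lambda$. As $(\iota,x,1)$ is a representation, $\lambda$ is admissible everywhere.

Let $z_0$ be the inclusion on $H$ and send $x$ and $y$ to $1$. By the last inequality, all representations near $\bar z_0$ have $y=1$. The tuples $(\iota_0,x_\nu,w_0(\iota_0,x_\nu))$ converge to $\bar z_0$, and their distance from the representations is at least $\ell(x_\nu)^m/C$. By \eqref{eq:defect}, they have $|\Phi|\asymp\ell(x_\nu)^{m+k}$. So no exponent larger than $\lambda$ is admissible at $\bar z_0$.
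\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For any finitely presented group, the covering $\SU(2)\to\SO(3)$ identifies the germ of the relator map at an $\SU(2)$ representation $z$ with the germ at its projection $\bar z$. Let $\Lambda$ and $z_0$ be as in Proposition \ref{prop:group}.

If $d\geq4$, embed a finite two-complex with fundamental group $\Lambda$ in $\RR^{d+1}$. Let $X$ be the boundary of a smooth regular neighborhood. Then $X$ is orientable and $\pi_1(X)\cong\Lambda$. Every flat $\SU(2)$-bundle over $X$ is pulled back from the two-complex, and so is trivial. Hence $\lambda(X\times\SU(2))=\lambda$.

For $d=3$, we follow the passage from groups to manifolds used in \cite{KM}. By Panov and Petrunin \cite[Theorem 1.4 and Corollary 1.5]{PP}, $\Lambda$ is the fundamental group of a compact space that is a three-manifold without boundary away from finitely many points, at which it is a cone over $\RR\mathrm{P}^2$. Remove open cone neighborhoods of these points. The number of boundary components is even, because the boundary of a compact three-manifold has even Euler characteristic. Glue them in pairs to obtain a closed three-manifold $X$. Let $\theta_i\in\pi_1(X)$ be the images of the generators of the fundamental groups of the projective planes. Then $\theta_i^2=1$, and van Kampen's theorem gives
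\[
\pi_1(X)/\langle\!\langle\theta_i\rangle\!\rangle\cong\Lambda*\mathbb{F},
\]
where $\mathbb{F}$ is free of finite rank.

Every $z\in\Hom(\pi_1(X),\SU(2))$ has $z(\theta_i)=\pm1$, so $\bar z$ factors through $\Lambda*\mathbb{F}$. Near $\bar z$, the matrices $\theta_i+1$ are invertible. So the entries of $\theta_i^2-1$ and of $\theta_i-1$ generate the same ideal, and the germs at $\bar z$ for $\pi_1(X)$ and $\Lambda*\mathbb{F}$ are isomorphic. The free factor only adds unconstrained variables. Thus $\lambda$ is admissible at every $z$, and no larger exponent is admissible at the composite of $\pi_1(X)\to\Lambda*\mathbb{F}\to\Lambda$ with $z_0$. Every $\SU(2)$-bundle over a three-manifold is trivial, so $\lambda(X\times\SU(2))=\lambda$.
\end{proof}

\end{document}
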